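\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of global well-posedness and decay for large strong solutions to the 3D full compressible Navier--Stokes equations with temperature-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

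\begin{abstract}
Li, Lu and Shang proved that the full compressible Navier--Stokes equations in $\R^3$, with viscosities proportional to $\theta^\alpha$ and heat conductivity proportional to $\theta^\beta$, have global strong solutions for large $H^2$ data when the far-field temperature is high. We give a short proof. After a rescaling, it consists of the entropy identity, one energy estimate for the velocity and the temperature together, and one logarithmic Gronwall inequality for the density. The proof works for all $\frac12<\alpha\le\beta$, which contains the original range $2\le\alpha<\beta<\alpha+2$, $4\alpha-3\beta<4$. We also recover the uniform $H^3$ bounds and the decay rates.
\end{abstract}

\section{Introduction}

We consider a viscous, heat-conducting ideal gas filling $\R^3$. With the specific heat normalized to one, its density $\rho$, velocity $u$ and temperature $\theta$ obey
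\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
\rho(u_t+u\cdot\D u)+R\D(\rho\theta)=\dv\mathbb T,\\
\rho(\theta_t+u\cdot\D\theta)+R\rho\theta\dv u=\mathbb T:\D u+\kappa\dv(\theta^\beta\D\theta).
\end{cases}
\end{equation}
Here $\mathbb T=\theta^\alpha(2\mu\mathfrak D(u)+\lambda\dv u\,\mathbb I)$ and $\mathfrak D(u)=\frac12(\D u+\D u^\top)$. The constants satisfy $R,\mu,\kappa>0$ and $2\mu+3\lambda\ge0$. We call $R,\mu,\lambda,\kappa,\alpha,\beta$ the physical parameters. For constants $\bar\rho,\bar\theta>0$ we prescribe
\begin{equation}\label{data}
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0),\qquad (\rho,u,\theta)\to(\bar\rho,0,\bar\theta)\quad\text{as }|x|\to\infty .
\end{equation}

We first recall some earlier work. In 1980, Matsumura and Nishida \cite{MN} obtained global solutions near a constant state. In 1995, Hoff \cite{Hoff} used the effective viscous flux and estimates of the material derivative to treat discontinuous data, and in 2018, Huang and Li \cite{HL} allowed vacuum and large oscillations for \eqref{NS} with constant coefficients and small energy. When the viscosities are powers of the density, a large background density makes the flow very viscous. This led to large global solutions in the work of Yu \cite{Yu} and Huang, Li and Zhang \cite{HLZ} for isentropic flows, and of Li, Lu, Shang and Yu \cite{LLSY} for the full system.

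For temperature-dependent coefficients, one-dimensional large-data results were proved by Liu, Yang, Zhao and Zou \cite{LYZZ} for adiabatic exponent near $1$, and by Wang and Zhao \cite{WZ} for small $|\alpha|$. In 2025, Li, Lu and Shang \cite{LLS} proved global existence for \eqref{NS}--\eqref{data} with large data and large $\bar\theta$, under the conditions
\begin{equation}\label{oldrange}
2\le\alpha<\beta<\alpha+2,\qquad 4\alpha-3\beta<4 .
\end{equation}
Their proof propagates eight functionals of $(u,\theta)$, four of them time-weighted, with separate arguments for large and for fixed $\bar\rho$. In 2026, Danchin \cite{Dan} studied the high viscosity limit of barotropic flows whose density perturbation is small in a critical Besov norm.

In this paper we view large $\bar\theta$ as a high viscosity limit, and obtain a short proof of the following theorem.

\begin{theorem}[Global existence of strong solutions]\label{thm}
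Let $\frac12<\alpha\le\beta$ and $C_0,\rho_*>0$. There is $C^*\ge1$, depending only on $C_0$, $\rho_*$ and the physical parameters, with the following property. If
\begin{equation}\label{threshold}
\bar\rho\ge\rho_*,\qquad \bar\theta\ge C^*(1+\bar\rho)^{\frac2{2\alpha-1}},
\end{equation}
\begin{equation}\label{hyp}
\|\rho_0-\bar\rho\|_{H^2}+\|u_0\|_{H^2}+\|\theta_0-\bar\theta\|_{H^2}\le C_0,\qquad \tfrac34\bar\rho\le\rho_0\le\tfrac54\bar\rho,
\end{equation}
then \eqref{NS}--\eqref{data} has a unique global solution such that
\begin{equation}\label{class}
\begin{gathered}
(\rho-\bar\rho,u,\theta-\bar\theta)\in C([0,\infty);H^2)\cap L^\infty(0,\infty;H^2),\qquad \rho_t\in L^\infty(0,\infty;H^1),\\
(u_t,\theta_t)\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;H^1),\\
\tfrac23\bar\rho\le\rho\le\tfrac43\bar\rho,\qquad \tfrac23\bar\theta\le\theta\le\tfrac43\bar\theta .
\end{gathered}
\end{equation}
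\end{theorem}

\begin{remark}
Theorem \ref{thm} contains both existence theorems of \cite{LLS}. Taking $\rho_*=\bar\rho$ gives their Theorem 1.3, for an arbitrary fixed density. Taking $\rho_*=1$ gives their Theorem 1.1: when $\alpha\ge2$, the exponent in \eqref{threshold} is at most $\frac23$, so \eqref{threshold} holds whenever $\bar\theta\ge\bar\rho$ and $\bar\rho$ is large.
\end{remark}

\begin{remark}
For an intermolecular potential $r^{-s}$, kinetic theory gives $\alpha=\beta=\frac12+\frac2s$; see \cite{CC}. All these exponents are covered here, while \eqref{oldrange} excludes $\alpha=\beta$. We make no claim for $\alpha\le\frac12$ or $\beta<\alpha$.
\end{remark}

\begin{corollary}[Higher regularity]\label{cor}
If, in Theorem \ref{thm}, also $(\rho_0-\bar\rho,u_0,\theta_0-\bar\theta)\in H^3$, then \eqref{class} holds with every Sobolev index raised by one.
\end{corollary}

The decay rates of \cite[Theorem 1.4]{LLS} also hold in the larger range of exponents.

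\begin{theorem}[Decay rates of the solution]\label{thm:decay}
The solution in Theorem \ref{thm} satisfies $\|(\rho-\bar\rho,u,\theta-\bar\theta)(t)\|_{H^2}\to0$ as $t\to\infty$. If $(\rho_0-\bar\rho,u_0,\theta_0-\bar\theta)\in L^{p_0}$ for some $p_0\in[1,2]$, and $\sigma=\frac34(\frac2{p_0}-1)$, then
\[
\|\D^k(\rho-\bar\rho,u,\theta-\bar\theta)\|_{L^2}\le C(1+t)^{-\sigma-\frac k2}\quad(k=0,1,2),\qquad
\|(\rho_t,u_t,\theta_t)\|_{L^2}\le C(1+t)^{-\sigma-\frac12}.
\]
The constant may depend on $\bar\rho$, $\bar\theta$, $p_0$, the physical parameters and the data.
\end{theorem}

Let us describe the proof and the origin of its ingredients.
\begin{itemize}
\item \emph{Rescaling.} We pass to the time scale on which the density relaxes. The inertia then carries a small factor $\ve^2$, and the heat conductivity is at least of order $\ve^{-2}$. This time scale appears in \cite[\S3.3]{LLS}, and the corresponding barotropic rescaling in \cite{Dan}. Performing it at the outset removes all bookkeeping of powers of $\bar\rho$ and $\bar\theta$.

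\item \emph{Velocity and temperature.} This is the main simplification. We estimate only two quantities: the imbalance between the constant-coefficient viscous force and the density gradient, and the Laplacian of the temperature, each divided by the density. One energy estimate shows that both are small, however large the density is in $H^2$. It is a variant of Hoff's estimate \cite{Hoff} for the acceleration, and the imbalance is the Lam\'e operator applied to the effective velocity of Haspot \cite{Has}. The factors $\theta^\alpha$ and $\theta^\beta$ are never differentiated in time, so no upper bound on $\beta$ arises.

\item \emph{Density.} Here we follow the idea of \cite[\S3.3]{LLS}: the density relaxes exponentially along particle paths, and this is fed into a logarithmic inequality of Beale--Kato--Majda type \cite{BKM}. We apply it once, directly to the second derivatives.

\item \emph{Decay.} We combine Kawashima's Lyapunov functional \cite{Kaw} with Schonbek's Fourier splitting \cite{Sch}, at the level of second derivatives only. Fourier splitting was also used for this purpose in \cite{GWY,LLS}.
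\end{itemize}
No result of \cite{LLS} is used. We rely only on the classical local theory in $H^3$ and on textbook facts about Sobolev spaces and linear transport equations.

Section \ref{sec2} collects these tools. Theorem \ref{thm} and Corollary \ref{cor} are proved in Section \ref{sec3}, and Theorem \ref{thm:decay} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $\|\cdot\|=\|\cdot\|_2$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product. Integrals without limits are over $\R^3$. We also set
\[
\|f\|_X=\|f\|_\infty+\|\D f\|_3 .
\]

System \eqref{NS} is symmetric hyperbolic--parabolic for $\rho,\theta>0$, so the following result is a special case of \cite[Chapter II]{Kaw}; see also \cite{Ser}.

\begin{proposition}\label{local}
Let $(\rho_0-\bar\rho,u_0,\theta_0-\bar\theta)\in H^3$ and $\inf\rho_0,\inf\theta_0>0$. Then \eqref{NS}--\eqref{data} has a unique solution on some interval $[0,T]$, with $\rho$ and $\theta$ bounded away from zero and
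\[
(\rho-\bar\rho,u,\theta-\bar\theta)\in C([0,T];H^3),\qquad (u,\theta-\bar\theta)\in L^2(0,T;H^4).
\]
The time $T$ depends only on $\bar\rho$, $\bar\theta$, the physical parameters, an upper bound for the $H^3$ norm of the data, and positive lower bounds for $\rho_0$ and $\theta_0$.
\end{proposition}

We call these solutions, and their rescalings, $H^3$ solutions.

\begin{lemma}\label{calculus}
The following inequalities hold:
\begin{align}
&\|f\|_X\le C\|\D f\|^{1/2}\|\D^2f\|^{1/2}\le C\|f\|^{1/4}\|\D^2f\|^{3/4} &&(f\in H^2),\label{GN}\\
&\|\D(fg)\|\le C\|f\|_X\|\D g\| &&(g\in H^1),\label{P1}\\
&\|\D(\D f\otimes\D g)\|\le C\big(\|f\|_X\|\D^3g\|+\|g\|_X\|\D^3f\|\big) &&(f,g\in H^3).\label{P2}
\end{align}
Moreover, for $f\in H^2$ and $0<r\le1$,
\begin{equation}\label{log}
\|\D^2\Delta^{-1}f\|_\infty\le C\Big(1+\log\frac1r\Big)\|f\|_\infty+Cr^{1/2}\big(\|f\|+\|\D^2f\|\big).
\end{equation}
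\end{lemma}

\begin{proof}
The first line is the Gagliardo--Nirenberg inequality. The next two follow from H\"older's inequality and $\|g\|_6\le C\|\D g\|$. For \eqref{log}, write $\D^2\Delta^{-1}f=\frac13f\,\mathbb I+\mathrm{p.v.}\,\Omega*f$, where $|\Omega(x)|\le C|x|^{-3}$ and $\Omega$ has mean zero on spheres. The $C^{1/2}$ seminorm of $f$ is at most $C\|\D^2f\|$. Hence the regions $|x|<r$, $r<|x|<1/r$ and $|x|>1/r$ contribute at most $Cr^{1/2}\|\D^2f\|$, $C\log(1/r)\|f\|_\infty$ and $Cr^{3/2}\|f\|$, respectively.
\end{proof}

\begin{lemma}\label{transport}
Let $k\in\{2,3\}$ and $v\in L^2(0,T;H^{k+1})$, and let $a\in L^\infty(0,T;H^k)$ solve $a_t+\dv((1+a)v)=0$. Then $a\in C([0,T];H^k)$ and
\[
\frac12\ddt\|\D^ka\|^2+\langle\D^k\dv v,\D^ka\rangle\le C\big(\|\D v\|_\infty\|\D^ka\|+\|a\|_\infty\|\D^{k+1}v\|\big)\|\D^ka\|.
\]
\end{lemma}

\begin{proof}
We have $(\partial_t+v\cdot\D)\D^ka+\D^k\dv v=\mathcal R$, where $\mathcal R$ is a sum of products of $\D^ja$ and $\D^{k-j}(\D v)$, $0\le j\le k$. Moser's product inequality \cite[Chapter 13]{Tay} gives
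\[
\|\mathcal R\|\le C\big(\|\D v\|_\infty\|\D^ka\|+\|a\|_\infty\|\D^{k+1}v\|\big).
\]
So $\D^ka$ solves a transport equation with velocity in $L^1(0,T;W^{1,\infty})$ and source in $L^1(0,T;L^2)$. It is therefore given by integration along the flow, is continuous in $L^2$, and satisfies the $L^2$ energy identity.
\end{proof}

\section{Global existence of large strong solutions}\label{sec3}

Let $\nu=2\mu+\lambda>0$ and $\omega=R\bar\rho\,\bar\theta^{1-\alpha}/\nu$. Define new unknowns by
\[
(\rho,u,\theta)(x,t)=(\bar\rho\vr,\ \omega v,\ \bar\theta\vt)(x,\omega t),\qquad \vr=1+a,\qquad \vt=1+b,
\]
and put $z=(v,b)$ and $U=(a,v,b)$. From now on $t$ denotes the new time. System \eqref{NS} becomes
\begin{equation}\label{S}
\begin{cases}
a_t+\dv(\vr v)=0,\\
\ve^2\vr(v_t+v\cdot\D v)+\D(\vr\vt)=\dv(\vt^\alpha Sv),\\
\vr(b_t+v\cdot\D b)+R\vr\vt\dv v=R\vt^\alpha Sv:\D v+K\dv(\vt^\beta\D b),
\end{cases}
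\end{equation}
where
\[
Sv=\frac{2\mu\mathfrak D(v)+\lambda\dv v\,\mathbb I}{\nu},\qquad
\ve=\frac{\sqrt R}{\nu}\,\bar\rho\,\bar\theta^{\frac12-\alpha},\qquad
K=\frac{\kappa\,\bar\theta^{\beta-\alpha}}{\nu\ve^2}.
\]
Let $\cL=\dv S=\frac\mu\nu\Delta+\frac{\mu+\lambda}\nu\D\dv$. The conditions on $\mu$ and $\lambda$ give $Sv:\D v\ge0$ pointwise, and
\[
\int Sv:\D v\,dx=-\langle\cL v,v\rangle\ge c\|\D v\|^2,\qquad \|\D^2v\|\le C\|\cL v\|,\qquad \cL\D f=\D\Delta f .
\]

The new data are $a_0=(\rho_0-\bar\rho)/\bar\rho$, $\ve v_0=u_0/\sqrt{R\bar\theta}$ and $b_0=(\theta_0-\bar\theta)/\bar\theta$. Put $N=C_0/\rho_*$. Since $\frac12<\alpha\le\beta$, for any given $\delta\in(0,1]$ the hypotheses \eqref{threshold}--\eqref{hyp} with $C^*$ large imply
\begin{equation}\label{A}
\|a_0\|_{H^2}\le N,\qquad \|a_0\|_\infty\le\tfrac14,\qquad \ve+\|(\ve v_0,b_0)\|_{H^2}\le\delta,\qquad K\ge\frac{\kappa}{\nu\ve^2}.
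\end{equation}
It therefore suffices to solve \eqref{S} under \eqref{A} for some $\delta$ depending only on $N$ and the physical parameters. Set
\[
m(t)=\|\ve v\|_X+\|b\|_X,\qquad y(t)=\|\D^2a\|,\qquad J(t)=\|\D a\|_{H^1}^2+\|\D z\|_{H^2}^2 .
\]
The key a priori estimate is the following.

\begin{proposition}\label{key}
There are $M\ge1$, $\eta\in(0,\frac12]$ and $\delta\in(0,1]$, depending only on $N$ and the physical parameters, with the following property. Data satisfying \eqref{A} satisfy \eqref{goal} below at $t=0$. If an $H^3$ solution of \eqref{S} with such data satisfies
\begin{equation}\label{boot}
\|a\|_\infty\le\tfrac12,\qquad m\le\eta,\qquad y^2(t)+\int_0^ty^2\,ds\le M
\end{equation}
on $[0,T]$, then on $[0,T]$ it satisfies
\begin{equation}\label{goal}
\|a\|_\infty\le\tfrac13,\qquad m\le\tfrac\eta2,\qquad y^2(t)+\int_0^ty^2\,ds\le\tfrac M2 .
\end{equation}
\end{proposition}

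The remaining norms are then controlled for fixed $\ve$ and $K$.

\begin{proposition}\label{unif}
Under the conditions of Proposition \ref{key}, there is $C$, depending only on $N$, $\ve$, $K$ and the physical parameters, such that
\begin{gather}
\sup_{[0,T]}\big(\|U\|_{H^2}^2+\|a_t\|_{H^1}^2+\|z_t\|^2\big)+\int_0^T\big(J+\|z_t\|_{H^1}^2\big)dt\le C,\label{H2}\\
\sup_{[0,T]}\big(\|U\|_{H^3}^2+\|a_t\|_{H^2}^2+\|z_t\|_{H^1}^2\big)+\int_0^T\|z_t\|_{H^2}^2dt\le C\big(1+\|U_0\|_{H^3}^2\big)^2.\label{H3}
\end{gather}
\end{proposition}

\subsection{Proof of Proposition \ref{key}}

In this subsection $c$ and $C$ depend only on $N$ and the physical parameters, and $C_M$ may also depend on $M$. None of them depends on $\ve,K,\eta,\delta$ or $T$. We assume \eqref{A} and \eqref{boot}. In particular $\frac12\le\vr,\vt\le\frac32$ and $K^{-1/2}\le C\ve$.

\subsubsection{Zero-order estimates}

\begin{lemma}\label{lem0}
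We have
\begin{equation}\label{zero}
\sup_{[0,T]}\|(a,\ve v,b)\|^2+\int_0^T\big(\|\D v\|^2+K\|\D b\|^2\big)dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
Multiply the three equations of \eqref{S} by $R\log\vr$, $Rv$ and $1-\vt^{-1}$, add, and integrate. The pressure terms cancel, and we obtain the entropy identity
\begin{multline*}
\ddt\int\Big(R(\vr\log\vr-\vr+1)+\frac R2\ve^2\vr|v|^2+\vr(\vt-1-\log\vt)\Big)dx\\
+\int\big(R\vt^{\alpha-1}Sv:\D v+K\vt^{\beta-2}|\D b|^2\big)dx=0 .
\end{multline*}
The first integrand is comparable to $a^2+\ve^2|v|^2+b^2$, so \eqref{zero} follows.
\end{proof}

By \eqref{GN}, \eqref{boot} and \eqref{zero}, we have $\|a\|_X\le C_M$. Hence, for $s\in\{\alpha,\alpha-1,\beta,\beta-1,1\}$,
\begin{equation}\label{mult}
\|\vr^{\pm1}\|_X+\|\vt^s\|_X\le C_M,\qquad \|\vt^s-1\|_X\le C\|b\|_X .
\end{equation}

\subsubsection{Second-order estimates of velocity and temperature}

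Define
\[
F=\cL v-\D a,\qquad g_1=\frac F\vr,\qquad g_2=\frac{\Delta b}\vr .
\]
The last two equations of \eqref{S} read
\begin{equation}\label{gh}
\ve^2v_t=g_1+h_1,\qquad b_t=Kg_2+h_2,
\end{equation}
with
\begin{align*}
h_1&=\vr^{-1}\big[(\vt^\alpha-1)\cL v+\alpha\vt^{\alpha-1}(Sv)\D b-b\D a\big]-\D b-\ve^2v\cdot\D v,\\
h_2&=\vr^{-1}\big[K(\vt^\beta-1)\Delta b+K\beta\vt^{\beta-1}|\D b|^2+R\vt^\alpha Sv:\D v\big]-R\vt\dv v-v\cdot\D b .
\end{align*}

\begin{lemma}\label{lem1}
If $\eta$ and $\delta$ are small enough in terms of $M$, then
\begin{equation}\label{small}
\sup_{[0,T]}\big(\ve^2\|\D^2v\|^2+\|\D^2b\|^2\big)+\int_0^T\big(\|\D F\|^2+K\|\D^3b\|^2\big)dt\le C_M\delta^2,\qquad \sup_{[0,T]}m\le C_M\delta^{3/4}.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
E=\int\vr\big(\ve^2|g_1|^2+g_2^2\big)dx,\qquad D=\|\D g_1\|^2+K\|\D g_2\|^2,\qquad I=\|\D v\|^2+K\|\D b\|^2+y^2 .
\]
Then $E(0)\le C\delta^2$ by \eqref{A}, and $\int_0^TI\,dt\le C_M$ by \eqref{boot} and \eqref{zero}.

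\emph{Step 1: the source terms.} Applying \eqref{P1} to $F=\vr g_1$ and $\Delta b=\vr g_2$, and using $\cL v=F+\D a$, we get
\begin{equation}\label{ell}
\|\D F\|+\sqrt K\|\D^3b\|\le C_M\sqrt D,\qquad \|\D^3v\|\le C_M\sqrt D+Cy .
\end{equation}
Let $q=\ve\|\D v\|_{H^1}+\|\D b\|_{H^1}$. By \eqref{GN}, interpolation, \eqref{ell} and $K^{-1/2}\le C\ve$,
\begin{equation}\label{q}
m\le Cq\le C_M\ve\sqrt{D+I}.
\end{equation}
By \eqref{P1}, \eqref{P2} and \eqref{mult},
\begin{align*}
\|\D h_1\|&\le C_M\big(\|b\|_X\|\D^3v\|+\|v\|_X\|\D^3b\|+\|b\|_X\,y+\|\D^2b\|+\ve^2\|v\|_X\|\D^2v\|\big),\\
K^{-1/2}\|\D h_2\|&\le C_M\big(\sqrt K\|b\|_X\|\D^3b\|+\ve\|v\|_X\|\D^3v\|+\ve\|\D^2v\|+\ve\|v\|_X\|\D^2b\|\big),\\
\|a_t\|&=\|\dv(\vr v)\|\le C_M\|\D v\| .
\end{align*}
We have $\|v\|_X\le m/\ve\le C\sqrt K\,m$, $m\le\eta\le1$ and $y\le\sqrt M$. Together with \eqref{ell} and \eqref{q}, this gives
\begin{equation}\label{source}
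\|\D h_1\|+K^{-1/2}\|\D h_2\|+\ve^2\|a_t\|\le C_M\big(m\sqrt D+my+q\big)\le C_M\big(\eta\sqrt D+\ve\sqrt{D+I}\big).
\end{equation}

\emph{Step 2: the energy estimate.} Applying $\cL$ and $\Delta$ to the two equations in \eqref{gh} gives
\[
\ve^2(\vr g_1)_t=\cL(g_1+h_1)-\ve^2\D a_t,\qquad (\vr g_2)_t=\Delta(Kg_2+h_2).
\]
For $g=g_1$ or $g_2$, the continuity equation yields
\[
\frac12\ddt\int\vr|g|^2dx=\langle(\vr g)_t,g\rangle-\int\vr(v\cdot\D g)\cdot g\,dx .
\]
The last integral is at most $C\|v\|_3\|\D g\|^2$ in absolute value. Moreover $\|\ve v\|_3\le\|\ve v\|^{2/3}m^{1/3}\le C$ and $\ve^2\|\D g_1\|^2+\|\D g_2\|^2\le C\ve^2D$. So these integrals contribute at most $C\ve D$ to $E'$. Integrating by parts once and using \eqref{source}, we find
\begin{align*}
E'+2cD&\le C\sqrt D\big(\|\D h_1\|+K^{-1/2}\|\D h_2\|+\ve^2\|a_t\|\big)+C\ve D\\
&\le C_M(\eta+\ve)D+C_M\ve\sqrt{DI}.
\end{align*}
If $C_M(\eta+\delta)\le c/2$, then $E'+cD\le C_M\ve^2I$. Hence
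\begin{equation}\label{ED}
\sup_{[0,T]}E+\int_0^TD\,dt\le C_M\delta^2 .
\end{equation}
Finally, $\ve\|\D^2v\|+\|\D^2b\|\le C(\sqrt E+\ve\|\D a\|)\le C_M\delta$. With \eqref{ell}, this gives the first bound in \eqref{small}. The second follows from \eqref{GN} and \eqref{zero}.
\end{proof}

\subsubsection{Estimates of the density}

\begin{lemma}\label{lem2}
There is $M_0\ge N^2$, depending only on $N$ and the physical parameters, such that if $\eta$ and $\delta$ are small enough in terms of $M$, then on $[0,T]$
\[
\|a\|_\infty\le\tfrac13,\qquad y^2(t)+\int_0^ty^2\,ds\le M_0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: splitting the velocity gradient.} Write
\[
\D v=\D^2\Delta^{-1}a+W,\qquad\text{so that}\qquad \dv v=a+\tr W .
\]
Since $\cL$ acts as $\Delta$ on gradients, $W=\D\cL^{-1}F$. Thus $\|\D^kW\|\le C\|\D^{k-1}F\|$ for $k\ge1$. Also $\|W\|\le C(1+\|\D v\|)$ by \eqref{zero}. Let $\zeta\in(0,1)$, to be chosen below. By \eqref{GN} and Young's inequality,
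\[
\|W\|_\infty\le C(1+\|\D v\|)^{1/4}\|\D F\|^{3/4}\le\zeta+\psi(t),\qquad \psi=\zeta\|\D v\|^2+C_\zeta\|\D F\|^2 .
\]
By \eqref{zero} and \eqref{small}, if $\delta$ is small in terms of $M$ and $\zeta$, then
\begin{equation}\label{psi}
\int_0^T\big(\psi+\|\D F\|^2\big)dt\le C\zeta .
\end{equation}

\emph{Step 2: the pointwise bound.} The continuity equation is $(\partial_t+v\cdot\D)a+\vr a=-\vr\tr W$, and $\vr\ge\frac12$. Integration along particle paths gives
\begin{equation}\label{ainf}
\|a(t)\|_\infty\le\tfrac14e^{-t/2}+C\int_0^te^{-(t-s)/2}\big(\zeta+\psi(s)\big)ds\le\tfrac14e^{-t/2}+C_1\zeta .
\end{equation}
We require $C_1\zeta\le\frac1{12}$, so that $\|a\|_\infty\le\frac13$.

\emph{Step 3: the second derivatives.} In Lemma \ref{transport}, insert $\D^k\dv v=\D^ka+\D^k\tr W$ and $\|\D^{k+1}v\|\le C(\|\D^ka\|+\|\D^{k-1}F\|)$. For $k=2,3$, Young's inequality gives
\begin{equation}\label{damp}
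\ddt\|\D^ka\|^2+\frac32\|\D^ka\|^2\le C\big(\|\D v\|_\infty+\|a\|_\infty\big)\|\D^ka\|^2+C\|\D^{k-1}F\|^2 .
\end{equation}
Take $k=2$, and apply \eqref{log} to $a$ with $r=c_1/(e+y^2)$. By \eqref{zero} and \eqref{ainf},
\[
\|\D v\|_\infty+\|a\|_\infty\le C\sqrt{c_1}+C\Big(1+\log\frac1{c_1}\Big)\big(e^{-t/2}+\zeta\big)\log(e+y^2)+\psi .
\]
Fix $c_1\in(0,1)$, independent of $M$, so that the first term contributes at most $\frac14y^2$ to \eqref{damp}. Then
\[
(y^2)'+\tfrac54y^2\le C_2\big[(e^{-t/2}+\zeta)\log(e+y^2)+\psi\big]y^2+C\|\D F\|^2 .
\]
Now fix $\zeta$ so that also $C_2\zeta\log(e+M)\le\frac14$. By \eqref{boot}, the function $Z=e+y^2+\int_0^ty^2ds$ satisfies
\[
Z'\le C\big(e^{-t/2}+\psi+\|\D F\|^2\big)Z\log Z .
\]
By \eqref{psi}, the integral of the coefficient is bounded independently of $M$. Therefore $\log\log Z\le\log\log(e+N^2)+C$, which defines $M_0$.
\end{proof}

To conclude, take $M=2M_0$. Then choose $\eta$ and $\zeta$ as required above. Finally choose $\delta$ so small that Lemmas \ref{lem1} and \ref{lem2} apply and $C_M\delta^{3/4}\le\eta/2$. This gives \eqref{goal}. At $t=0$, \eqref{goal} follows from \eqref{A} and $m(0)\le C\delta$. Proposition \ref{key} is proved.\qed

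\subsection{Proof of Proposition \ref{unif}}

From now on constants may also depend on $\ve$ and $K$.

\emph{Step 1: proof of \eqref{H2}.} By \eqref{boot}, \eqref{zero} and \eqref{small}, $U$ is bounded in $H^2$, and $\|\D^2a\|^2+\|\D z\|_{H^2}^2$ has bounded integral. The equations and \eqref{P1} give
\begin{equation}\label{Ut}
\|a_t\|_{H^1}+\|z_t\|\le C\|\D U\|_{H^1}.
\end{equation}
By \eqref{gh}, \eqref{source} and \eqref{ED}, $\int_0^T\|\D z_t\|^2dt\le C$. It remains to bound $\int_0^T\|\D a\|^2dt$. Write $\ve^2v_t+\vr^{-1}\D a=h$, where $h=\vr^{-1}\cL v+h_1$ satisfies $\|h\|\le C\|\D z\|_{H^1}$. Then
\[
\ve^2\ddt\langle v,\D a\rangle+\int\frac{|\D a|^2}\vr dx=\langle h,\D a\rangle-\ve^2\langle\dv v,a_t\rangle\le\tfrac13\|\D a\|^2+C\|\D z\|_{H^1}^2 .
\]
Since $\vr^{-1}\ge\frac23$, integration in time completes the proof of \eqref{H2}.

\emph{Step 2: proof of \eqref{H3}.} Put $A_1=\vt^\alpha/\vr$ and $A_2=K\vt^\beta/\vr$, and write
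\begin{equation}\label{Af}
\ve^2v_t=A_1F+f_1,\qquad b_t=A_2\Delta b+f_2 .
\end{equation}
Each $f_i$ is a sum of terms $\Phi(U)\D z$, $\Phi(U)\D z\otimes\D z$ and $\Phi(U)b\D a$ with $\Phi$ smooth. Since $U$ is bounded in the algebra $H^2$, each $\Phi(U)$ is a bounded multiplier on $H^2$. Also $\|b\D a\|_{H^2}\le C\|\D b\|_{H^1}\|\D a\|_{H^2}$. Hence
\[
\|f_i\|_{H^2}+\|\D a_t\|\le C\sqrt J\,(1+\|U\|_{H^3}).
\]
For $f=F$ or $\Delta b$ we have $\|f\|_{H^1}\le C\sqrt J$, and so
\[
\|\D^2(A_if)-A_i\D^2f\|\le C\big(\|\D A_i\|_\infty+\|\D^2A_i\|_3\big)\|\D f\|\le C\sqrt J\,\|U\|_{H^3}.
\]
Applying $\cL$ and $\Delta$ to \eqref{Af} therefore gives
\[
\|\ve^2F_t-A_1\cL F\|+\|\Delta b_t-A_2\Delta^2b\|\le C\sqrt J\,(1+\|U\|_{H^3}).
\]
Test these two expressions with $-\cL F$ and $-\Delta^2b$. Add a small multiple $c_2$ of \eqref{damp} with $k=3$, in which $\|\D v\|_\infty+\|a\|_\infty\le C\sqrt J$. The functional
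\[
\Gamma=1-\ve^2\langle\cL F,F\rangle+\|\D\Delta b\|^2+c_2\|\D^3a\|^2
\]
is comparable to $1+\|U\|_{H^3}^2$, and we obtain
\[
\Gamma'+c\big(\|\D^2F\|^2+\|\D^4b\|^2\big)\le CJ\,\Gamma .
\]
Since $\int_0^TJ\,dt\le C$, Gronwall's inequality bounds $\sup\Gamma$ and the integral of the dissipation by $C\Gamma(0)$. The bounds on $a_t$ and $z_t$ follow from the continuity equation and \eqref{Af}.\qed

\subsection{Proof of Theorem \ref{thm} and Corollary \ref{cor}}

\emph{Step 1: $H^3$ data.} Let $U_0\in H^3$ satisfy \eqref{A}, with $\delta$ from Proposition \ref{key}. By continuity, \eqref{goal} holds as long as the solution of Proposition \ref{local} exists. In particular $\frac23\le\vr,\vt\le\frac43$. By \eqref{H3} and Proposition \ref{local}, the solution is global. It satisfies \eqref{H2} and \eqref{H3} for all $T$.

\emph{Step 2: stability.} Let $U$ and $U^*$ be two solutions of \eqref{S} in the class corresponding to \eqref{class}, and suppose $\dv v\in L^1(0,T;L^\infty)$. Write $\tilde f=f-f^*$ for differences. Then
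\begin{align*}
\tilde a_t+\dv(\tilde av)&=-\dv(\vr^*\tilde v),\\
\ve^2\vr(\tilde v_t+v\cdot\D\tilde v)-\dv(\vt^\alpha S\tilde v)&=\dv\big(\widetilde{\vt^\alpha}Sv^*\big)-\D\widetilde{\vr\vt}-\ve^2\big(\tilde av^*_t+\widetilde{\vr v}\cdot\D v^*\big),\\
\vr(\tilde b_t+v\cdot\D\tilde b)-K\dv(\vt^\beta\D\tilde b)&=K\dv\big(\widetilde{\vt^\beta}\D b^*\big)+R\tilde Q-\tilde ab^*_t-\widetilde{\vr v}\cdot\D b^*,
\end{align*}
where $Q=\vt^\alpha Sv:\D v-\vr\vt\dv v$. Put $\tilde E=\int(\tilde a^2+\ve^2\vr|\tilde v|^2+\vr\tilde b^2)dx$ and $w=|\D z|+|\D z^*|$, which is bounded in $L^2\cap L^6$. Testing with $\tilde a$, $\tilde v$ and $\tilde b$ gives
\begin{align*}
\tilde E'+c\|\D\tilde z\|^2\le{}&\|\dv v\|_\infty\|\tilde a\|^2+C\|\tilde U\|\|\D\tilde z\|+C\|\tilde U\|\big(\|w\|_3+\|z_t^*\|_3\big)\|\tilde z\|_6\\
&+C\|w\|_6\|\tilde z\|_3\|\D\tilde z\|+C\|w\|_6^2\|\tilde z\|_3^2 .
\end{align*}
Using $\|\tilde z\|_6\le C\|\D\tilde z\|$ and $\|\tilde z\|_3^2\le C\|\tilde z\|\|\D\tilde z\|$, we obtain
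\begin{equation}\label{stab}
\tilde E'\le C\big(1+\|\dv v\|_\infty+\|z^*_t\|_{H^1}^2\big)\tilde E .
\end{equation}

\emph{Step 3: $H^2$ data.} Mollify $U_0$ with a nonnegative kernel. The mollified data still satisfy \eqref{A}, so Step 1 gives global solutions $U^n$ that satisfy \eqref{H2} uniformly. By \eqref{stab} and interpolation, $U^n$ converges in $C([0,T];H^s)$ for all $T<\infty$ and $s<2$. The limit $U$ solves \eqref{S}, and inherits \eqref{H2} and the pointwise bounds.

Since $z\in L^2(0,T;H^3)$ and $z_t\in L^2(0,T;H^1)$, we have $z\in C([0,T];H^2)$. Lemma \ref{transport} gives $a\in C([0,T];H^2)$. Finally, $\dv v\in L^2(0,T;L^\infty)$, so \eqref{stab} gives uniqueness in the class \eqref{class}. Undoing the rescaling proves Theorem \ref{thm}. Corollary \ref{cor} follows from Step 1 and uniqueness.\qed

\section{Asymptotic behavior of the solution}\label{sec4}

We prove Theorem \ref{thm:decay} in the rescaled variables, which affects only the constants. These may now depend on $\ve$, $K$ and the data. Write \eqref{S} as
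\begin{equation}\label{lin}
a_t+\dv v=\cN_1,\qquad \ve^2v_t+\D a+\D b-\cL v=\cN_2,\qquad b_t+R\dv v-K\Delta b=\cN_3 .
\end{equation}
Here $\cN_1=-\dv(av)$. Every component of $\cN=(\cN_1,\cN_2,\cN_3)$ is a sum of terms $\Phi(U)\D U$, $\Phi(U)\D^2z$ and $\Psi(U)\D z\otimes\D z$, with $\Phi,\Psi$ smooth and $\Phi(0)=0$. By \eqref{P1}, \eqref{P2}, \eqref{H2} and $\|\D U\|^2\le\|U\|\|\D^2U\|$,
\begin{equation}\label{N}
\|\D\cN\|\le C\|U\|_X\big(\|\D^2U\|+\|\D^3z\|\big),\qquad \|\cN\|_1\le C\|U\|\|\D U\|_{H^1}.
\end{equation}

For a small constant $c_3>0$ define
\[
\mathcal E=|\hat a|^2+\ve^2|\hat v|^2+R^{-1}|\hat b|^2+c_3\frac{\operatorname{Re}(i\xi\hat a\cdot\overline{\hat v})}{1+|\xi|^2},\qquad
\mathcal D=\frac{|\xi|^2|\hat a|^2}{1+|\xi|^2}+|\xi|^2|\hat z|^2 .
\]
For solutions of \eqref{lin} with $\cN=0$,
\begin{align*}
\partial_t\big(|\hat a|^2+\ve^2|\hat v|^2+R^{-1}|\hat b|^2\big)&\le-c|\xi|^2|\hat z|^2,\\
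\partial_t\operatorname{Re}(i\xi\hat a\cdot\overline{\hat v})&\le-c|\xi|^2|\hat a|^2+C(1+|\xi|^2)|\xi|^2|\hat z|^2 .
\end{align*}
So we can fix $c_3$ such that $\mathcal E$ is comparable to $|\hat U|^2$ and $\partial_t\mathcal E\le-c\mathcal D$ when $\cN=0$. In particular, the linear evolution operator has norm at most $Ce^{-c|\xi|^2t}$ for $|\xi|\le1$.

\subsection{Decay of the derivatives}

\begin{lemma}\label{lem:der}
Let $0\le\gamma\le\frac34$. If $\|U(t)\|\le C(1+t)^{-\gamma}$, then $\|\D^kU(t)\|\le C(1+t)^{-\gamma-k/2}$ for $k=1,2$.
\end{lemma}

\begin{proof}
Put $Y=\int|\xi|^4\mathcal E\,d\xi$, which is comparable to $\|\D^2U\|^2$, and $V=\int|\xi|^4\mathcal D\,d\xi$. Splitting frequencies at $|\xi|=r$ gives
\begin{equation}\label{split}
Y\le C\big(r^4\|U\|^2+r^{-2}V\big),\qquad 0<r\le1 .
\end{equation}
Since $\|U\|$ and $Y$ are bounded, the choice $r=cY^{1/4}$ yields $Y^{3/2}\le CV$.

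Now differentiate $Y$. The pairing of $\D^2\cN_1$ with $\D^2a$ is estimated by Lemma \ref{transport}. All other nonlinear terms are bounded by
\[
C\int|\xi|^4|\hat\cN|\Big(|\hat z|+\frac{|\xi||\hat a|}{1+|\xi|^2}\Big)d\xi\le C\|\D\cN\|V^{1/2}.
\]
By \eqref{GN}, $\|U\|_X\le CY^{3/8}$ and $\|\D v\|_\infty\le CY^{1/4}V^{1/4}$. Using \eqref{N} and then $Y^{3/2}\le CV$, we obtain
\[
Y'+2cV\le CY^{3/8}\big(Y^{1/2}+V^{1/2}\big)V^{1/2}+CY^{5/4}V^{1/4}\le C_3Y^{1/8}V .
\]
By \eqref{H2}, $\int_0^\infty Y\,dt<\infty$, so $C_3Y(t_1)^{1/8}<c$ at some time $t_1$. By continuity, $Y'+cV\le0$ for all $t\ge t_1$.

Apply \eqref{split} with $r^2=\Lambda/(1+t)$ and $\Lambda$ a large constant. For large $t$ this gives
\[
Y'+\frac4{1+t}Y\le\frac{C\|U\|^2}{(1+t)^3}\le C(1+t)^{-3-2\gamma}.
\]
Multiplying by $(1+t)^4$ and integrating, we get $Y\le C(1+t)^{-2-2\gamma}$. The case $k=1$ follows by interpolation.
\end{proof}

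\subsection{Proof of Theorem \ref{thm:decay}}

Suppose that $\|U(t)\|\le C(1+t)^{-\gamma}$ for some $\gamma\in\{0,\frac14,\frac12\}$. This is true for $\gamma=0$. By Lemma \ref{lem:der} and \eqref{N}, $\|\cN\|_1\le C(1+t)^{-2\gamma-1/2}$. We use Duhamel's formula for $|\xi|\le1$, and Lemma \ref{lem:der} for $|\xi|>1$:
\[
\|U(t)\|\le C\big\|e^{-c|\xi|^2t}\hat U_0\big\|_{L^2(|\xi|\le1)}+C\int_0^t\frac{ds}{(1+t-s)^{3/4}(1+s)^{2\gamma+1/2}}+\frac C{1+t}.
\]
For $\gamma=0,\frac14,\frac12$, the integral is $O(t^{-1/4})$, $O(t^{-3/4}\log t)$ and $O(t^{-3/4})$, respectively. In each case it is at most $C(1+t)^{-\gamma-1/4}$.

The first term tends to zero by dominated convergence. Thus $\|U(t)\|\to0$, and Lemma \ref{lem:der} with $\gamma=0$ gives $\|U(t)\|_{H^2}\to0$.

If $U_0\in L^{p_0}$, the first term is at most $C(1+t)^{-\sigma}$ by the H\"older and Hausdorff--Young inequalities. So the exponent $\gamma$ can be replaced by $\min\{\sigma,\gamma+\frac14\}$. Since $\sigma\le\frac34$, at most three such steps give $\|U(t)\|\le C(1+t)^{-\sigma}$. Lemma \ref{lem:der} with $\gamma=\sigma$ then gives the rates for $\D U$ and $\D^2U$, and \eqref{Ut} gives the rate for $U_t$.\qed

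\end{document}
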